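\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fd}{\mathfrak{d}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Leaky wires with arbitrary semibounded coupling]{Absolute continuity and guided spectrum for leaky wires in $\R^3$ with an arbitrary semibounded periodic coupling}
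\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Laplacian in three dimensions with a periodic singular interaction on a straight line. The coupling function is only assumed to be measurable, and it may take the value $+\infty$. We prove that whenever the energy form is bounded from below, it is closable and the Hamiltonian has purely absolutely continuous spectrum. The same holds for a grating of such lines. For a single line with smallest period $L$ we show that the guided states occupy finitely many bands in $(-\infty,(\pi/L)^2]$, and that this bound is optimal. This answers a question of Exner and Frank.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A leaky quantum wire is a curve which attracts a particle without confining it. If the wire is periodic one expects all states to propagate, so that the spectrum should be absolutely continuous. For regular potentials which are periodic in all directions this is a theorem of Thomas \cite{T}. A wire has an unbounded period cell, and its fiber operators have continuous spectrum in which eigenvalues may be embedded. Thomas' method was adapted to such situations in \cite{FrSh,FiKl}. For bounded potentials of compact transverse support, analyticity and ballistic transport of the guided states were recently established in \cite{BDKMY}.

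An interaction on a curve in $\R^3$ is too singular to be treated as a potential; see \cite{Te,Ex,BFKLR}. For periodically bent curves, absolute continuity near the bottom of the spectrum was shown in \cite{BDE} for strong coupling. The work closest to ours is that of Exner and Frank \cite{EF}. They proved that a straight wire with a bounded periodic coupling $\sigma$ has purely absolutely continuous spectrum. They also noted that it is enough for $\sigma$ to be infinitesimally operator bounded with respect to $\log(1+D^2)$, where $D=-i\,d/dx$. This condition forces $\sigma$ to be locally square integrable. It excludes interrupted wires, for which $\sigma=\infty$ on part of the line, as well as attractive singularities of critical strength.

The first aim of this paper is to remove all regularity and smallness assumptions on $\sigma$. We require only that the energy form be bounded from below, which is necessary if the Hamiltonian is to be defined by closing that form.

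The second aim is to describe the absolutely continuous spectrum. For constant $\sigma$ there are guided states of arbitrarily high energy, and Exner and Frank asked whether the guided spectrum is bounded for non-constant $\sigma$ \cite[Sec.~2.1]{EF}. We prove that it is, in the same generality, and we find the best bound. As far as we know the question has been open even for smooth $\sigma$. We do not treat bent wires, or couplings whose form is unbounded from below.

We keep from \cite{EF} the Floquet decomposition and the reduction to an operator on the circle, and we use a quadratic form of the type introduced by Teta \cite{Te}. The perturbative estimates of \cite{EF} are not available here. They are replaced by the fact that semiboundedness alone yields a compact embedding of the energy space into $L_1$. The proof uses the Beurling--Deny device of separating positive and negative parts; for $L_1$-embeddings in the criticality theory of Schr\"odinger operators see \cite{LP}. Embedded bands are then excluded by following a component of the complex dispersion relation towards infinity and winding it around a logarithmic branch point. The study of Bloch varieties at infinity goes back to \cite{KT}, and analytic continuation along Fermi varieties was used to exclude embedded eigenvalues in \cite{KV}.

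Section~\ref{sec:main} states the results and reduces them to assertions about the fibers. These are proved in Sections~\ref{sec:def}--\ref{sec:emb}. Section~\ref{sec:grating} deals with the grating.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main results}\label{sec:main}

\subsection{Description of the results}
We write points of $\R^3$ as $(x,y)\in\R\times\R^2$, the wire being $\{y=0\}$. Let $\sigma:\R\to(-\infty,\infty]$ be measurable and $2\pi$-periodic. To match the normalization of \cite{EF} we put
\[ V:=4\pi\sigma-2\log2-2\psi(1), \]
where $\psi$ is the digamma function. Let $\fD$ consist of all $f\in L_2(\R)$ with
\[ \int\log(2+\xi^2)|\hat f(\xi)|^2\,d\xi+\int|V||f|^2\,dx<\infty . \]
Here $\infty\cdot0=0$, so the wire is absent where $\sigma=\infty$. For $\kappa>0$ and $f\in\fD$ put $G_\kappa f:=(-\Delta+\kappa^2)^{-1}(f\otimes\delta)$ and
\[ 4\pi\, t_\kappa[f]:=\int\log(\xi^2+\kappa^2)|\hat f(\xi)|^2\,d\xi+\int V|f|^2\,dx . \]
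The \emph{energy form} is defined on functions $u=v+G_\kappa f$ with $v\in H^1(\R^3)$, $f\in\fD$ by
\begin{equation}\label{eq:h}
 h[u]:=\|\nabla v\|_2^2+\kappa^2\|v\|_2^2-\kappa^2\|u\|_2^2+t_\kappa[f].
\end{equation}
The \emph{charge} $f$ is determined by $u$, because $G_\kappa f\in H^1$ only for $f=0$. The resolvent identity and the relation $t_{\kappa'}[f]-t_\kappa[f]=(\kappa'^2-\kappa^2)(G_{\kappa'}f,G_\kappa f)$ show that $h$ does not depend on $\kappa$. Hence $h$ is bounded from below if and only if $t_\kappa\geq0$ for some $\kappa$.

\begin{theorem}\label{thm:ac}
Let $\sigma:\R\to(-\infty,\infty]$ be measurable and $2\pi$-periodic, and let $h$ be bounded from below. Then $h$ is closable, and the self-adjoint operator $H$ associated with its closure has purely absolutely continuous spectrum.
\end{theorem}

For bounded $\sigma$ the operator $H$ is that of \cite{EF}, see Subsection~\ref{sec:defH}. If $\fD=\{0\}$ then $H$ is the free Laplacian $H_0$. \emph{From now on we assume that $h$ is bounded from below and that $\fD\neq\{0\}$.} The other two main theorems of \cite{EF} also remain true in this generality.

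\begin{theorem}\label{thm:scat}
The wave operators $W_\pm=\operatorname{s-lim}_{t\to\pm\infty}e^{itH}e^{-itH_0}$ exist and have the same range. The negative spectrum of $H$ is a non-empty finite union of intervals. In particular, $W_\pm$ are not complete.
\end{theorem}

Let $H_{\rm g}$ be the part of $H$ in the orthogonal complement of the range of $W_\pm$, which is the space of \emph{guided states}. We call $s>0$ a period of $H$ if the translation $x\mapsto x+s$ commutes with $H$.

\begin{theorem}\label{thm:guided}
Suppose that $2\pi$ is the smallest period of $H$. Then the spectrum of $H_{\rm g}$ is a finite union of compact intervals contained in $(-\infty,\frac14]$. The number $\frac14$ cannot be lowered, even within the class of smooth $\sigma$.
\end{theorem}

\begin{remark}
The hypothesis on the period is a normalization. After a modification of $\sigma$ which does not change $h$, the periods of $H$ are those of $\sigma$ (Remark~\ref{rem:period}). If this $\sigma$ is constant, then the spectrum of $H_{\rm g}$ is $[-e^{-V},\infty)$, see \cite{EF}. Otherwise $\sigma$ has a smallest period $L$. A dilation, which changes $\sigma$ by an additive constant, then gives the bound $(\pi/L)^2$. Above this energy the wave operators are complete.
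\end{remark}

\begin{example}
The theorems apply to every $\sigma$ which is bounded from below, for instance to a wire from which an arbitrary measurable periodic set has been removed. More generally, by operator monotonicity of the logarithm, it suffices that $e^{-sV}\leq(D^2+\kappa^2)^s$ for some $s,\kappa>0$. By Sobolev's inequality this holds if $e^{-p\sigma}$ is locally integrable for some $p>2\pi$. By the fractional Hardy inequality it also holds for
\[ \sigma(x)=\frac1{2\pi}\log\dist(x,2\pi\Z)+c \]
with large $c$. Scaling shows that $h$ is unbounded from below if $\frac1{2\pi}$ is replaced here by any larger number.
\end{example}

\subsection{Direct integral decomposition}
Put $\T:=\R/2\pi\Z$, $\Pi:=\T\times\R^2$ and $Q:=[-\frac12,\frac12)$. The Gelfand transformation
\[ (\mathcal Uu)(k,x,y):=\sum_{j\in\Z}e^{-ik(x+2\pi j)}u(x+2\pi j,y) \]
maps $L_2(\R^3)$ unitarily onto $L_2(Q;L_2(\Pi))$. It decomposes $H_0$ into the operators $H_0(k)=(D+k)^2-\Delta_y$. In Section~\ref{sec:def} we prove that $h$ is closable and that
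\begin{equation}\label{eq:di}
 \mathcal UH\mathcal U^*=\int_Q^\oplus H(k)\,dk .
\end{equation}
The self-adjoint operators $H(k)$ are defined for all $k\in\R$. They are uniformly bounded from below and norm resolvent continuous in $k$, and $H(k+1)$ is unitarily equivalent to $H(k)$.

\subsection{Results about the fiber operators}

\begin{proposition}\label{prop:cont}
For $k\in Q$ the wave operators of the pair $H(k)$, $H_0(k)$ exist and are complete. The essential spectrum of $H(k)$ is $[k^2,\infty)$, and its singular continuous spectrum is empty.
\end{proposition}

The remaining statements concern the set
\[ \cE:=\{(k,\lambda)\in Q\times\R:\ \lambda\text{ is an eigenvalue of }H(k)\}. \]

\begin{proposition}\label{prop:finite}
For $k\in Q$ the operator $H(k)$ has an eigenvalue below $k^2$. Each of the sets $\cE\cap\{\lambda<0\}$, $\cE\cap\{\lambda<k^2\}$ and $\cE\cap\{k^2\leq\lambda\leq\Lambda\}$, $\Lambda\in\R$, has finitely many connected components.
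\end{proposition}

\begin{proposition}\label{prop:null}
If $N\subset\R$ has measure zero, then so has the set of $k\in Q$ for which $H(k)$ has an eigenvalue in $N$.
\end{proposition}

\begin{proposition}\label{prop:emb}
Suppose that $2\pi$ is the smallest period of $H$. Then every bounded subset of $\cE\cap\{\lambda\geq k^2\}$ is finite. If in addition $\sigma$ is bounded, then the whole set $\cE\cap\{\lambda\geq k^2\}$ is finite.
\end{proposition}

Embedded eigenvalues do occur, see Example~\ref{ex:emb}.

\subsection{Reduction to the fiber operators}

\begin{proof}[Proof of Theorem \ref{thm:ac}]
Let $N$ be a Borel set of measure zero. By Propositions~\ref{prop:cont} and~\ref{prop:null} the spectral projection of $H(k)$ for $N$ vanishes for almost every $k$. By \eqref{eq:di} so does that of $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scat}]
By Proposition~\ref{prop:cont} and dominated convergence, $W_\pm$ exist and are the direct integrals of the wave operators of the fibers. Both ranges therefore equal the direct integral of the absolutely continuous subspaces of the $H(k)$. By continuity in $k$, the negative spectrum of $H$ is the projection of $\cE\cap\{\lambda<0\}$ to the $\lambda$-axis. It remains to apply Proposition~\ref{prop:finite}.
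\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:guided}]
By the preceding proof, $H_{\rm g}$ is the direct integral of the pure point parts of the $H(k)$. By Proposition~\ref{prop:emb} almost no $H(k)$ has an eigenvalue in $[k^2,\infty)$. The eigenvalues below $k^2$ are isolated and depend continuously on $k$. Hence the spectrum of $H_{\rm g}$ is the closure of the projection of $\cE\cap\{\lambda<k^2\}$. The first assertion follows from Proposition~\ref{prop:finite}, since $k^2\leq\frac14$.

If $V$ is bounded, Lemma~\ref{lem:ev} below shows that an eigenvalue $\lambda<k^2$ satisfies $\log(k^2-\lambda)+\inf V\leq0$. Taking $k=-\frac12$ we find guided spectrum in $[\frac14-e^{-\inf V},\frac14]$. Adding large constants to $V$ proves optimality.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Definition of the operators}\label{sec:def}

\subsection{The space of charges}
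For $f\in L_1(\T)$ we write
\[ \hat f_n:=\frac1{\sqrt{2\pi}}\int_\T fe^{-inx}\,dx,\qquad |f|_*^2:=\sum_n\frac{|\hat f_n|^2}{1+n^2},\qquad Mf:=e^{ix}f. \]
Let $\fd\subset L_2(\T)$ be the Hilbert space with squared norm $\sum\log(2+n^2)|\hat f_n|^2+\int_\T|V||f|^2$. On $\fd$ we consider the forms
\[ q_k[f]:=\sum_n\log\bigl((n+k)^2+\kappa^2\bigr)|\hat f_n|^2+\int_\T V|f|^2\,dx,\qquad k\in\R. \]
The Gelfand transformation on the line maps $\fD$ onto $L_2(Q;\fd)$ and turns $4\pi t_\kappa$ into $\int_Qq_k\,dk$. Since $q_k[f]$ is continuous in $k$ and $q_{k+1}[f]=q_k[Mf]$, the inequality $t_\kappa\geq0$ implies $q_k\geq0$ for all real $k$. We fix $\kappa$ strictly larger than some number with this property. Then
\begin{equation}\label{eq:pos}
 q_k\geq0\quad(k\in\R),\qquad q_k[f]\geq c|f|_*^2\quad(|k|\leq1)
\end{equation}
with $c>0$. Let $\cH$ be the completion of $\fd$ in the norm $\|f\|:=q_0[f]^{1/2}$, and let $\langle\cdot,\cdot\rangle$ be its scalar product. Symbols $\|\cdot\|_p$ refer to $L_p$.

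\begin{lemma}\label{lem:embed}
The inclusion $\fd\subset L_1(\T)$ extends to a compact and injective map $\cH\to L_1(\T)$.
\end{lemma}

\begin{proof}
Put $K(x):=\sum_je^{-\kappa|x+2\pi j|}/|x+2\pi j|$. The formula
\[ \log(1+n^2/\kappa^2)=\int_\R(1-\cos nx)\frac{e^{-\kappa|x|}}{|x|}\,dx \]
gives
\[ \|f\|^2=\frac12\iint K(x-x')|f(x)-f(x')|^2\,dx\,dx'+\int(V+\log\kappa^2)|f|^2\,dx. \]
Thus $\|f\|^2=\|\re f\|^2+\|\im f\|^2$. If $f\in\fd$ is real, its positive and negative parts $f^\pm$ lie in $\fd$, and $\langle f^+,f^-\rangle=-\iint K(x-x')f^+(x)f^-(x')\leq0$. Consequently
\begin{equation}\label{eq:bd}
 \|f\|^2=\|f^+\|^2+\|f^-\|^2+2\iint K(x-x')f^+(x)f^-(x')\,dx\,dx'.
\end{equation}
For $g\geq0$ we have $\|g\|_1=\sqrt{2\pi}\,\hat g_0\leq C\|g\|$ by \eqref{eq:pos}. Hence $\|f\|_1\leq C\|f\|$ for all $f\in\fd$.

\emph{Compactness.} Let $f_j\in\fd$ be bounded in $\cH$, with each Fourier coefficient tending to zero. We claim that $\|f_j\|_1\to0$. We may assume that the $f_j$ are real and that the measures $f_j^\pm\,dx$ converge weakly. The two limits have the same Fourier coefficients, so they are one and the same measure $\nu\geq0$. By \eqref{eq:bd} and lower semicontinuity, $\iint K(x-x')\,d\nu\,d\nu<\infty$. On the other hand, dividing $\T$ into equal arcs and using the Schwarz inequality we find
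\[ (\nu\otimes\nu)\{\dist(x,x')\leq r\}\geq c\,r\,\nu(\T)^2,\qquad 0<r<1. \]
Since $K(x-x')\geq c/\dist(x,x')$, the double integral diverges unless $\nu=0$. This proves the claim. Now any sequence in $\fd$ which is bounded in $\cH$ has a subsequence with convergent Fourier coefficients. The claim, applied to differences, shows that this subsequence is Cauchy in $L_1$.

\emph{Injectivity.} Let $f_j\in\fd$ converge to $F$ in $\cH$ and to $0$ in $L_1$. We have to show that $F=0$. The four sequences $(\re f_j)^\pm$, $(\im f_j)^\pm$ are bounded in $\cH$ and tend to $0$ in $L_1$. Passing to weakly convergent subsequences and then to convex combinations, we see that it suffices to treat the case where $f_j\geq0$ and $f_j\to0$ almost everywhere.

Let $0\leq g\in\fd$ and $m_j:=\min(f_j,g)=g-(g-f_j)^+$. By \eqref{eq:bd} the $m_j$ are bounded in $\cH$. Since $0\leq m_j\leq g$, they are then bounded in $\fd$, and they tend to $0$ in $L_2$. Hence $m_j\to0$ weakly in $\fd$, and so weakly in $\cH$. The functions $f_j-m_j$ and $g-m_j$ are the positive and negative parts of $f_j-g$, so their scalar product is non-positive. Therefore
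\[ \langle f_j,g\rangle\leq\langle f_j,m_j\rangle+\langle m_j,g\rangle\to0, \]
and $\langle F,g\rangle\leq0$. Taking $g=f_l$ and letting $l\to\infty$ we get $F=0$.
\end{proof}

From now on we regard $\cH$ as a subspace of $L_1(\T)$. Note that $|f|_*\leq C\|f\|_1$, and that $\cH=\fd$ if $V$ is bounded.

\subsection{The operators $A(w)$}
We call a complex sequence $w=(w_n)_{n\in\Z}$ \emph{admissible} if
\[ w_n=\log(n^2+\kappa^2)+\frac\gamma n+O(n^{-2})\qquad(|n|\to\infty) \]
for some $\gamma\in\C$.

\begin{lemma}\label{lem:A}
For admissible $w$ there is a bounded operator $A(w)$ in $\cH$ with
\[ \langle A(w)f,g\rangle=\sum_nw_n\hat f_n\overline{\hat g_n}+\int_\T Vf\bar g\,dx,\qquad f,g\in\fd, \]
and $A(w)-I$ is compact. The forms $q_k$, $|k|\leq1$, are uniformly equivalent to $q_0$.
\end{lemma}

\begin{proof}
A term $O(n^{-2})$ gives a compact form by Lemma~\ref{lem:embed}. It remains to consider $\beta[f]:=\sum_{n\neq0}|\hat f_n|^2/n$. For each $k>0$ we have $0\leq q_{\pm k}[f]\leq\|f\|^2\pm2k\beta[f]+C_k|f|_*^2$, and hence
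\[ 2k\,|\beta[f]|\leq\|f\|^2+C_k|f|_*^2 . \]
So $\beta$ extends to a bounded form on $\cH$. As $k$ is arbitrary, $\beta[f_j]\to0$ whenever $f_j\to0$ weakly, which means that $\beta$ is compact.

For $|k|\leq1$ we have $|q_k[f]-\frac12q_0[f]-\frac12q_{2k}[f]|\leq C|f|_*^2$. Together with \eqref{eq:pos} this gives $q_0\leq Cq_k$. The opposite bound follows from the first part.
\end{proof}

The proof shows that $A(w)$ is a continuous affine function of $\gamma$ and of the remainder, the latter taken with the weighted supremum norm. This gives the continuity and holomorphy of the families used below. Moreover, $M$ is a bounded bijection of $\cH$, and
\begin{align}
 \langle A(w)M^jf,M^jg\rangle&=\langle A(w_{\cdot+j})f,g\rangle,\label{eq:shift}\\
 \langle(A(w)-A(w'))f,g\rangle&=\sum_n(w_n-w'_n)\hat f_n\overline{\hat g_n}.\label{eq:diff}
\end{align}
By continuity \eqref{eq:shift} holds for all $f,g\in\cH$, and so does \eqref{eq:diff} if $w_n-w_n'=O(n^{-2})$. In general \eqref{eq:diff} holds if one of $f,g\in\cH$ lies in $L_2$, as one sees by extending it in one argument at a time.

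Define $\phi_n\in\cH$ by $\langle f,\phi_n\rangle=\hat f_n$, and put $P_nf:=\hat f_n\phi_n$. Adding $s$ to $w_n$ adds $sP_n$ to $A(w)$. By Lemma~\ref{lem:embed} the $\phi_n$ are bounded and span a dense subspace. They are also linearly independent. Indeed, a linear relation, tested against $M^jf$ for all $j$ and some $f\neq0$, gives a trigonometric polynomial whose product with $f$ vanishes.

\subsection{Definition of the operators $H(k)$ and $H$}\label{sec:defH}
For $z$ outside the spectrum of $H_0(k)$ put $R_0(z,k):=(H_0(k)-z)^{-1}$, and let $A(z,k)$ be the operator $A(w)$ with $w_n=\log((n+k)^2-z)$ (principal value). Define $G(z,k):\cH\to L_2(\Pi)$ by $G(z,k)f:=R_0(z,k)(f\otimes\delta)$. The Fourier transform of this function is
\begin{equation}\label{eq:G}
 \frac1{2\pi}\,\frac{\hat f_n}{|\eta|^2+(n+k)^2-z},\qquad(n,\eta)\in\Z\times\R^2 .
\end{equation}
Integration in $\eta$ shows that $G(z,k)$ is a Hilbert--Schmidt operator, because $\sum\|\phi_n\|^2/(1+n^2)<\infty$. It also shows that
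\begin{equation}\label{eq:AG}
 A(z,k)-A(\zeta,k)=4\pi(\zeta-z)\,G(\bar\zeta,k)^*G(z,k).
\end{equation}

Write $G:=G(-\kappa^2,k)$. By \eqref{eq:G} and Lemma~\ref{lem:embed}, $Gf\in H^1(\Pi)$ only for $f=0$. So the map $(v,f)\mapsto u=v+Gf$ from $H^1(\Pi)\oplus\cH$ to $L_2(\Pi)$ is bounded and injective. It follows that the form
\[ h_k[u]:=\|(H_0(k)+\kappa^2)^{1/2}v\|_2^2+\frac1{4\pi}q_k[f]-\kappa^2\|u\|_2^2 \]
is closed. Let $H(k)\geq-\kappa^2$ be its operator. All bounds are uniform in $k\in Q$, so the domain of the direct integral of the $h_k$ is parametrized by $L_2(Q;H^1(\Pi)\oplus\cH)$. Under $\mathcal U$ the form $h$ becomes its restriction to the dense subspace $L_2(Q;H^1(\Pi)\oplus\fd)$. This proves that $h$ is closable and that \eqref{eq:di} holds.

Varying $v$ and $f$ separately, we find that $(H(k)-z)u=F$ is equivalent to
\begin{equation}\label{eq:system}
\begin{split}
 (H_0(k)+\kappa^2)v&=F+(z+\kappa^2)u,\\
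 A(-\kappa^2,k)f&=4\pi G^*\bigl(F+(z+\kappa^2)u\bigr).
\end{split}
\end{equation}
The first equation says that $(H_0(k)-z)u=F+f\otimes\delta$. For $z$ outside the spectrum of $H_0(k)$ this means $u=R_0(z,k)F+G(z,k)f$. By \eqref{eq:AG} the second equation then becomes $A(z,k)f=4\pi G(\bar z,k)^*F$. Hence
\begin{equation}\label{eq:krein}
 (H(k)-z)^{-1}=R_0(z,k)+4\pi\,G(z,k)A(z,k)^{-1}G(\bar z,k)^*
\end{equation}
whenever $A(z,k)$ is invertible. This is so for $z=-\kappa^2$. It is also so for non-real $z$, since then all $\im w_n$ are non-zero and have the same sign. Formula \eqref{eq:krein} gives the continuity of $H(k)$ in $k$, and multiplication by $e^{ix}$ intertwines $H(k+1)$ and $H(k)$. For bounded $\sigma$, \eqref{eq:krein} is the formula which defines the fiber operators in \cite[Sec.~3.2]{EF}.

\begin{remark}\label{rem:period}
Summing the moduli of a dense sequence with small weights, we obtain $0\leq g\in\fD$ such that all elements of $\fD$ vanish outside $S:=\{g>0\}$. We may put $\sigma=\infty$ outside $S$ without changing $h$. Then $H$ and $\sigma$ have the same periods. Indeed, let a translation $\tau$ commute with $H$. The functions $G_\kappa\tau^{\pm1}g$ lie in the form domain of $H$, so $\tau^{\pm1}g$ vanish outside $S$ by Lemma~\ref{lem:embed}. Thus $S$ is invariant. The function $g_1:=\min(g,\tau^{-1}g)$ is positive on $S$, and $g_1,\tau g_1\in\fD$. The identity $t_\kappa[\tau(\chi g_1)]=t_\kappa[\chi g_1]$ for $\chi\in C_0^\infty(\R)$ now gives $\tau V=V$ almost everywhere. The converse is clear.
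\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The continuous spectrum of the operators $H(k)$}\label{sec:cont}

With \eqref{eq:krein} and Lemma~\ref{lem:A} at hand we can argue as in \cite[Sec.~4]{EF}. We call the numbers $(n+k)^2$, $n\in\Z$, \emph{thresholds}.

\begin{proof}[Proof of Proposition \ref{prop:cont}]
The last term in \eqref{eq:krein} is of trace class. The assertions on the wave operators and on the essential spectrum follow from the theorems of Birman--Kre\u\i n and Weyl, see \cite{Ya}.

Let $F$ be a finite sum of functions $e^{inx}F_n(y)$ with $F_n\in C_0^\infty(\R^2)$, and let $\lambda\in\R$ not be a threshold. On the $n$-th mode $R_0(z,k)$ has the kernel $(2\pi)^{-1}K_0(\sqrt{(n+k)^2-z}\,|y-y'|)$, where $K_0$ is the Macdonald function. Hence $(R_0(z,k)F,F)$, the vector $G(\bar z,k)^*F$ and the functional $(G(z,k)\,\cdot\,,F)$ continue holomorphically from the upper half-plane to a neighbourhood of $\lambda$. So does $A(z,k)$, and its inverse is meromorphic by the analytic Fredholm theorem. By \eqref{eq:krein} the function $((H(k)-z)^{-1}F,F)$ has finite boundary values outside a countable set. The singular part of the spectral measure of $F$ is carried by this set. Since such $F$ are dense, there is no singular continuous spectrum.
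\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The point spectrum of the operators $H(k)$}\label{sec:point}

\subsection{Characterization of eigenvalues}

\begin{lemma}\label{lem:ev}
Let $k,\lambda\in\R$ and $J:=\{n:(n+k)^2\leq\lambda\}$. Put $w_n=\log((n+k)^2-\lambda)$ for $n\notin J$, and choose $w_n\in\C$ arbitrarily for $n\in J$. Then $\lambda$ is an eigenvalue of $H(k)$ if and only if there is $0\neq f\in\ker A(w)$ with $\hat f_n=0$ for $n\in J$.
\end{lemma}

\begin{proof}
Consider \eqref{eq:system} with $F=0$, $z=\lambda$. The first equation says that the Fourier transform of $u$ is given almost everywhere by \eqref{eq:G}. This function is square integrable exactly if $\hat f_n=0$ for $n\in J$. In that case the integration which led to \eqref{eq:AG} turns the second equation into $A(w)f=0$.
\end{proof}

We will use the Schur complement repeatedly. Let $B(z)$ be a holomorphic family of operators, in one or several variables, with $B(z)-I$ compact. Given $z_0$, choose an orthogonal projection $P$ of finite rank such that $P^\perp B(z)P^\perp$ is invertible on the range of $P^\perp$ for $z$ near $z_0$. The range of $P$ may be required to contain finitely many given vectors. Then $P$ maps $\ker B(z)$ bijectively onto the kernel of the holomorphic matrix
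\begin{equation}\label{eq:schur}
 S(z):=PBP-PBP^\perp(P^\perp BP^\perp)^{-1}P^\perp BP .
\end{equation}
In particular, the sets $\{z:\dim\ker B(z)\geq r\}$ are analytic.

\subsection{Proof of Proposition \ref{prop:finite}}
For $\lambda<k^2$ the operator $A(\lambda,k)$ is self-adjoint. It is positive definite at $\lambda=-\kappa^2$, and by \eqref{eq:diff} we have $\langle A(\lambda,k)\phi_0,\phi_0\rangle\to-\infty$ as $\lambda\uparrow k^2$. So its lowest eigenvalue passes through zero, and Lemma~\ref{lem:ev} gives the first assertion.

For the second we use the o-minimality theorem of van den Dries and Miller \cite{DM}, in the following form. Consider subsets of Euclidean spaces defined by finitely many equations and inequalities built from polynomials, the real exponential function, and restrictions to compact boxes of functions which are real-analytic near these boxes. Every set obtained from them by finitely many unions, intersections and coordinate projections has finitely many connected components.

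By compactness it suffices to show that each $(k_0,\lambda_0)\in\R^2$ is the centre of a closed box whose intersection with $\cE$ is such a set. Put $J_0:=\{n:(n+k_0)^2\leq\lambda_0\}$. Let $B(k,\lambda)$ be the operator $A(w)$ with $w_n=0$ for $n\in J_0$ and $w_n=\log((n+k)^2-\lambda)$ otherwise. It is holomorphic near $(k_0,\lambda_0)$. Form the matrix $S(k,\lambda)$ of \eqref{eq:schur}, with all $\phi_n$, $n\in J_0$, in the range of $P$. By Lemma~\ref{lem:ev}, for $(k,\lambda)$ in a small box, $\lambda$ is an eigenvalue of $H(k)$ if and only if there are $g\neq0$ in the range of $P$ and real numbers $s_n$, $n\in J_0$, such that
\[ \Bigl(S(k,\lambda)+\sum_{n\in J_0}s_nP_n\Bigr)g=0,\qquad \bigl(e^{s_n}-(n+k)^2+\lambda\bigr)\hat g_n=0\quad(n\in J_0). \]
This description has the required form.\qed

\subsection{Complexification}
We write
\[ (n+k)^2-\lambda=(n-a)(n-b),\qquad a=-k-\sqrt\lambda,\quad b=-k+\sqrt\lambda, \]
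and let $a$ and $b$ vary independently in $\C$. We keep track of the branches of the logarithms, and we allow an entry $w_n=\infty$, which stands for the constraint $\hat f_n=0$.

More precisely, a \emph{point} is a triple $p=(a,b,w)$ with $a,b\in\C$ and $w_n\in\C\cup\{\infty\}$ such that
\[ e^{w_n}=(n-a)(n-b)\quad\text{whenever }w_n\neq\infty, \]
and such that $w_n$ is the principal value of the logarithm for all large $|n|$. Put $J(p):=\{n:w_n=\infty\}$, and let $A(p)$ be the operator $A(w)$ with the infinite entries replaced by $0$. We call $p$ \emph{characteristic} if there is $0\neq f\in\cH$ with
\begin{equation}\label{eq:char}
 \hat f_n=0\quad(n\in J(p)),\qquad A(p)f\in\operatorname{span}\{\phi_n:n\in J(p)\}.
\end{equation}
Equivalently, the compression of $A(p)$ to $\{\phi_n:n\in J(p)\}^\perp$ is not invertible.

\begin{lemma}\label{lem:apriori}
For every $\epsilon>0$ there is $R(\epsilon)>0$ such that all characteristic points $p=(a,b,w)$ have the following properties.
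\begin{enumerate}
\item $\min(|\im a|,|\im b|)<\kappa$.
\item If $|a-b|\geq R(\epsilon)$, then $\dist(\{a,b\},\Z\setminus J(p))<\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\rho_n(a):=\log|n-a|^2-\log((n-\re a)^2+\kappa^2)$. If $f$ satisfies \eqref{eq:char}, then $\re\langle A(p)f,f\rangle=0$. By \eqref{eq:diff} this reads
\begin{equation}\label{eq:real}
 q_{-\re a}[f]+q_{-\re b}[f]+\sum_{n\notin J(p)}\bigl(\rho_n(a)+\rho_n(b)\bigr)|\hat f_n|^2=0 .
\end{equation}
The first two terms are positive, and $\rho_n(a)\geq0$ if $|\im a|\geq\kappa$. This proves (1).

Suppose that (2) fails along a sequence of characteristic points with $|a-b|\to\infty$. We suppress the index of the sequence. By \eqref{eq:shift} we may assume that $0\leq\re a<1$. Let $l$ be the integer part of $\re b$, normalize $\|f\|_1=1$, and put $g:=M^{-l}f$. For $n\notin J(p)$ we have $|n-a|\geq\epsilon$, whence
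\[ \rho_n(a)\geq-\frac{C_\epsilon}{1+(n-\re a)^2}, \]
and likewise for $b$. Since $|\hat f_n|\leq1$, \eqref{eq:real} and Lemma~\ref{lem:A} give
\begin{equation}\label{eq:bound}
 \|f\|^2+\|g\|^2+\sum_{n\notin J(p)}\bigl(\rho_n(a)^++\rho_n(b)^+\bigr)|\hat f_n|^2\leq C .
\end{equation}
By Lemma~\ref{lem:embed} we may assume that $f$ and $g$ converge in $L_1$, to limits of norm one. If $|l|\to\infty$ along a subsequence, then $\hat g_n=\hat f_{n+l}\to0$ for every $n$ by the Riemann--Lebesgue lemma, which is impossible. So $l$ is bounded and $|\im a|+|\im b|\to\infty$. Then $\rho_n(a)^++\rho_n(b)^+\to\infty$ for every $n$, and \eqref{eq:bound} forces $\hat f_n\to0$ for every $n$. This is impossible as well.
\end{proof}

If $\lambda$ is not a threshold, we denote by $p(k,\lambda)$ the point over $(a,b)=(-k-\sqrt\lambda,-k+\sqrt\lambda)$ with finite entries and $\im w_n\in\{0,\pi\}$. At this point
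\[ \im\langle A(p)f,f\rangle=\pi\sum_{(n+k)^2<\lambda}|\hat f_n|^2, \]
and therefore
\begin{equation}\label{eq:kernel}
 \ker A(p)=\ker A(p)^*\subset\{f:\hat f_n=0\text{ if }(n+k)^2<\lambda\}.
\end{equation}
By Lemma~\ref{lem:ev}, $p(k,\lambda)$ is characteristic exactly if $\lambda$ is an eigenvalue of $H(k)$.

\begin{proof}[Proof of Proposition \ref{prop:null}]
On the threshold curves $k=-n\pm\sqrt\lambda$ a null set of energies corresponds to a null set of $k$. Near any other point of $\R^2$, the eigenvalues are the zeros of the analytic function $d(k,\lambda):=\det S(k,\lambda)$ obtained by applying \eqref{eq:schur} to $A(p(k,\lambda))$.

Fix $\lambda$ and continue this operator in $k$, along a path avoiding the numbers $-n\pm\sqrt\lambda$, to a value with large imaginary part. There it is invertible by Lemma~\ref{lem:apriori}(1). Hence $d(\cdot,\lambda)$ does not vanish identically. Consequently, at each real zero of $d$, one of the functions $\re\partial_k^jd$, $\im\partial_k^jd$, $j\geq0$, vanishes and has a non-zero $k$-derivative. By the implicit function theorem the zeros are covered by countably many smooth graphs $k=k(\lambda)$. Smooth functions map null sets to null sets.
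\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The embedded eigenvalues of the operators $H(k)$}\label{sec:emb}

\subsection{The complex dispersion relation}
The points with $J(p)=\emptyset$ form a covering $\cR$ of $(\C\setminus\Z)^2$ with countably many sheets. A positive turn of $a$ around $n$ adds $2\pi i$ to $w_n$ and leaves the other entries unchanged. So $\cR$ is a connected complex manifold, on which $A(p)$ is holomorphic. Let $\cZ$ be the analytic set of characteristic points in $\cR$. In this subsection we show that the branches of $\cZ$ can be continued along almost any path in the $a$-plane.

\begin{lemma}\label{lem:count}
For each $a\in\C$ there are only countably many characteristic points $(a,b,w)$. The same is true with $a$ and $b$ interchanged.
\end{lemma}

\begin{proof}
There are only countably many points with this $a$ and with $b\in\Z$. For the others fix the finite set $J=J(p)$. We may assume that $a\notin\Z\setminus J$, since otherwise there are no such points. The points in question form a covering of $\{b\in\C\setminus\Z\}$ with countably many sheets. On it the compression of $A(p)$ is holomorphic, and by Lemma~\ref{lem:apriori}(2) it is invertible for large $|\im b|$. The analytic Fredholm theorem applies on each component.
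\end{proof}

\begin{lemma}\label{lem:closed}
Let $p_j=(a_j,b_j,w^j)\in\cZ$, where the $w^j_n$ are principal values outside a finite set of $n$ independent of $j$. Suppose that $a_j\to a$ and $b_j\to b$ in $\C$, and that $w^j_n\to w_n$ in $\C\cup\{\infty\}$ for each $n$. Then $p=(a,b,w)$ is a characteristic point.
\end{lemma}

\begin{proof}
Clearly $p$ is a point. The operators $A_j:=A(p_j)-\sum_{n\in J(p)}w_n^jP_n$ converge to $A(p)$ in norm. For unit vectors $f_j\in\ker A(p_j)$ we have
\[ A_jf_j=-\sum_{n\in J(p)}w^j_n\langle f_j,\phi_n\rangle\phi_n . \]
The coefficients on the right are bounded, since the $\phi_n$ are linearly independent. Hence $\langle f_j,\phi_n\rangle\to0$ for $n\in J(p)$, and $A(p)f_j$ converges along a subsequence. As $A(p)-I$ is compact, a further subsequence of $f_j$ converges in norm. Its limit satisfies \eqref{eq:char}.
\end{proof}

Let $\cZ'$ be the Riemann surface of those points of $\cZ$ near which $\cZ$ is the graph of a holomorphic function $b(a)$. Locally $\cZ$ is the zero set of one holomorphic function, and by Lemma~\ref{lem:count} it contains no piece of a line $a=\mathrm{const}$. By the Weierstrass preparation theorem, $\cZ\setminus\cZ'$ is countable.

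Let $E\subset\C$ consist of the integers, the $a$-coordinates of the points of $\cZ\setminus\cZ'$, and the $a$-coordinates of all characteristic points with $b\in\Z$. By Lemma~\ref{lem:count} the set $E$ is countable.

\begin{lemma}\label{lem:lift}
Every path $a:[0,1]\to\C\setminus E$ can be lifted to $\cZ'$, starting from any point of $\cZ$ over $a(0)$.
\end{lemma}

\begin{proof}
Lifts exist and are unique locally. Suppose that the lift $(a(t),b(t),w(t))$ is defined for $t<t_0$. Apply Lemma~\ref{lem:apriori}(2) with $\epsilon=\min\{\frac12,\min_t\dist(a(t),\Z)\}$. It shows that $b(t)$ cannot meet the circle $|b|=N+\frac12$ if $N$ is a large integer. So $b(t)$ is bounded, and the $w_n(t)$ remain principal values outside a fixed finite set of $n$.

By Lemma~\ref{lem:closed}, each cluster value of $b(t)$ as $t\uparrow t_0$ is the $b$-coordinate of a characteristic point over $a(t_0)$. The cluster set is thus countable by Lemma~\ref{lem:count}. It is also compact and connected, so it is a single number $b_0$. Since $a(t_0)\notin E$ we have $b_0\notin\Z$. Hence the lift converges to a point of $\cZ$. This point lies in $\cZ'$, and the lift can be continued.
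\end{proof}

\subsection{Coupling between the Fourier modes}
In the rest of this section $2\pi$ is the smallest period of $H$. Consider the graph on $\Z$ in which $m\neq n$ are adjacent if $\langle\phi_m,\phi_n\rangle\neq0$.

\begin{lemma}\label{lem:graph}
This graph is connected.
\end{lemma}

\begin{proof}
For $S\subset\Z$ put $\cH_S:=\{f\in\cH:\hat f_n=0\text{ for }n\notin S\}$. Since the $\phi_n$ span a dense subspace, $S$ is a union of components if and only if $\cH$ is the orthogonal sum of $\cH_S$ and $\cH_{\Z\setminus S}$. In this case the projection onto $\cH_S$ deletes the Fourier coefficients outside $S$, so $\cH_S\cap L_2$ is dense in $\cH_S$. By \eqref{eq:diff}, $\cH_S$ then reduces every $A(w)$. Since $\cH_{S\pm1}=M^{\pm1}\cH_S$, \eqref{eq:shift} shows that $S\pm1$ are again unions of components.

The partition into components is therefore invariant under shifts, and the components are the cosets of a subgroup. If this subgroup is proper, it lies in $N\Z$ for some $N\geq2$. Translation by $2\pi/N$ acts as a scalar on each space $\cH_{n+N\Z}$. So it is unitary in $\cH$ and commutes with all $A(w)$. By \eqref{eq:krein} and \eqref{eq:di}, $2\pi/N$ is then a period of $H$, contrary to our assumption.
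\end{proof}

For $n\neq0$ and $p\in\cR$ define an operator in $\cH\oplus\C$ by
\[ B_n(p)(f,c):=\bigl(A(p)f-c\phi_n,\ \hat f_0\bigr). \]
It differs from the identity by a compact operator. It is not invertible if $A(p)$ has a null vector with $\hat f_0=0$. Moreover, \emph{its invertibility does not depend on the branch of $w_n$}, because a change of $w_n$ can be absorbed in $c$.

\begin{lemma}\label{lem:B}
The set of $p\in\cR$ for which $B_n(p)$ is invertible is dense.
\end{lemma}

\begin{proof}
Since $\cR$ is connected, it suffices to find one such $p$. Let $n=j_0,j_1,\dots,j_l=0$ be a shortest path in the graph. Among the operators $A(p)$ over $(a,b)=(i\kappa,-i\kappa)$ are
\[ A_s:=I+\sum_{\nu=1}^{l-1}s_\nu P_{j_\nu},\qquad s\in(2\pi i\Z)^{l-1}. \]
The corresponding operator $B_n$ differs from the identity on a fixed finite-dimensional subspace, and its determinant is a polynomial in $s$. It is enough to show that this polynomial does not vanish identically on $\C^{l-1}$. For small $s$ it is non-zero exactly if $\langle A_s^{-1}\phi_n,\phi_0\rangle\neq0$. In the Neumann series for this quantity the coefficient of $s_1\cdots s_{l-1}$ is
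\[ (-1)^{l-1}\prod_{\nu=1}^l\langle\phi_{j_{\nu-1}},\phi_{j_\nu}\rangle\neq0 . \]
Indeed, any other ordering of the intermediate vertices contributes zero, as the path is a shortest one.
\end{proof}

\subsection{Proof of Proposition \ref{prop:emb}}\label{sec:proofemb}
A countable connected subset of the plane is a single point. By Proposition~\ref{prop:finite}, the first assertion will therefore follow if $\cE\cap\{\lambda\geq k^2\}$ is countable. Suppose that it is not.

An eigenvalue at a threshold gives a characteristic point with $a\in\Z$ or $b\in\Z$. By Lemma~\ref{lem:count} there are only countably many of these. Hence some component $\cC$ of $\cZ'$ contains an uncountable set $X$ of points $p(k,\lambda)$ with $\lambda>k^2$, at all of which $\ker A(p)$ has the same dimension $r\geq1$. An uncountable analytic subset of $\cC$ equals $\cC$. Using \eqref{eq:kernel}, we conclude that for all $p\in\cC$ and $n\neq0$
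\begin{equation}\label{eq:onC}
 \dim\ker A(p)\geq r,\qquad B_n(p)\text{ is not invertible}.
\end{equation}

\emph{Step 1: trapping $b$.} Put $R:=R(\frac14)$. By Lemmas~\ref{lem:count} and~\ref{lem:lift}, $\cC$ contains a point with $a=a_1\notin E$ and $\im a_1>R+\kappa+1$. By Lemma~\ref{lem:apriori} we have $|\im b|<\kappa$ there, and hence $|b-n_0|<\frac14$ for some integer $n_0$. As long as $a$ moves in the region
\[ O:=\{a:\dist(a,\Z)>\tfrac14,\ |a-n_0|>R+1\}, \]
Lemma~\ref{lem:apriori}(2) prevents $b$ from reaching the circle $|b-n_0|=\frac14$.

\emph{Step 2: winding around a distant integer.} Fix an integer $n\neq0$ with $|n-n_0|>R+2$. Choose a circle around $n$ of radius between $\frac14$ and $\frac12$ which misses $E$. Let $U$ be a small disc centred on this circle, and let $\ell$ be the arc of the circle inside $U$. We move $a$ in $O\setminus E$ from $a_1$ to $\ell$, and then repeatedly around the circle. After $j$ turns the lift passes through points $p_j(a)\in\cC$, $a\in\ell$.

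During the turns $(a,b)$ stays in the bidisc $|a-n|<\frac12$, $|b-n_0|<\frac12$. So each entry $w_m$ with $m\neq n,n_0$ is given by one holomorphic function on this bidisc. The entry $w_n$ of $p_j(a)$ equals $\mu(a,b)+2\pi ij$, where $\mu$ is a fixed branch of $\log((n-a)(n-b))$ for $a\in U$. Finally, $w_{n_0}=\zeta+\log(a-n_0)$ with a fixed branch of the last logarithm, where $e^\zeta=b-n_0$. Let $\zeta_j(a)$ be the value of $\zeta$ at $p_j(a)$.

For fixed $a\in\ell$ the sequence $\zeta_j(a)$ is bounded. Otherwise Lemma~\ref{lem:closed} would give a characteristic point $p$ over $a$ with $J(p)=\{n,n_0\}$ and $|b-n_0|\leq\frac14$, contrary to Lemma~\ref{lem:apriori}(2). Also $\re\zeta_j(a)<\log\frac14$. So the sequence lies in a compact subset of the half-plane $Y:=\{\re\zeta<\log\frac12\}$.

The formulas above with $j=0$ identify $U\times Y$ with an open subset of $\cR$. By \eqref{eq:onC}, and since the branch of $w_n$ does not matter, $B_n$ is not invertible at the points $(a,\zeta_j(a))$ of this subset. By Lemma~\ref{lem:B} it is invertible at some $(a_*,\zeta_*)\in U\times Y$. Hence it is invertible at $(a,\zeta_*)$ for all but countably many $a\in U$. For these $a$ it fails to be invertible only on a closed discrete subset of $Y$, and so the sequence $\zeta_j(a)$ takes finitely many values.

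Consequently there are $j<j'$ with $\zeta_j(a)=\zeta_{j'}(a)$ for uncountably many $a\in\ell$. For these $a$,
\[ A(p_{j'}(a))=A(p_j(a))+sP_n,\qquad s:=2\pi i(j'-j)\neq0 . \]
By \eqref{eq:onC} the inequality
\begin{equation}\label{eq:dim}
 \dim\ker(A(p)+sP_n)\geq r
\end{equation}
holds for uncountably many $p\in\cC$. It therefore holds on all of $\cC$.

\emph{Step 3: return to the real points.} Let $p\in X$ and $f\in\ker A(p)$, and suppose that $\hat f_n\neq0$. If $(A(p)+sP_n)g=0$, we take the scalar product with $f$ and use \eqref{eq:kernel} to get $s\hat g_n\overline{\hat f_n}=0$. So $\hat g_n=0$ and $g\in\ker A(p)$. Such $g$ form a space of dimension $r-1$, which contradicts \eqref{eq:dim}. Thus $\hat f_n=0$. This applies to all but finitely many $n$, so for $p\in X$ the kernel of $A(p)$ consists of trigonometric polynomials.

\emph{Step 4: conclusion.} Choose a non-zero null vector for each $p\in X$. Passing to an uncountable subset of $X$, we may assume that all of them have the same lowest frequency $n_1$ and the same highest frequency $n_2$. Let $f,g$ be the vectors chosen at two points of $X$, possibly equal, with sequences $w,w'$. Put $j:=n_1-n_2$. By \eqref{eq:kernel}, \eqref{eq:shift} and \eqref{eq:diff},
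\[ 0=\langle A(w')M^jf,g\rangle=\langle(A(w'_{\cdot+j})-A(w))f,M^{-j}g\rangle=(w'_{n_1}-w_{n_2})\hat f_{n_2}\overline{\hat g_{n_1}} . \]
Hence $(n_1+k)^2-\lambda$ and $(n_2+k)^2-\lambda$ are equal to one and the same constant on $X$. If $n_1\neq n_2$ this determines $k$ and $\lambda$, which is absurd. So $f$ is a multiple of $e^{in_1x}$. By \eqref{eq:diff} the equation $A(w)f=0$ now says that $f$ is a multiple of $\phi_{n_1}$. Then $\langle\phi_{n_1},\phi_m\rangle=0$ for all $m\neq n_1$, contrary to Lemma~\ref{lem:graph}. This proves the first assertion.

Now let $V$ be bounded. It remains to show that $\cE$ is bounded. Suppose that $\lambda\to\infty$ along a sequence in $\cE$, and take $f\in\fd$ as in Lemma~\ref{lem:ev} with $\|f\|_2=1$. Then
\begin{equation}\label{eq:coeff}
 w_n\hat f_n+\widehat{(Vf)}_n=0\quad(n\in\Z),\qquad \hat f_n=0\quad(n_1<n<n_2),
\end{equation}
where now $n_1<a$ and $n_2>b$ are the integers closest to $[a,b]$. In particular $\sum|w_n\hat f_n|^2\leq\|V\|_\infty^2$. Since $w_n\geq\log(b-a)\to\infty$ for $n<n_1$ and for $n>n_2$, along a subsequence
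\[ \|f-c_1e^{in_1x}-c_2e^{in_2x}\|_2\to0 \]
with constants $(c_1,c_2)\neq(0,0)$. Fix $l\geq1$ and use \eqref{eq:coeff} for $n=n_1+l$ and $n=n_2-l$. Since $n_2-n_1\to\infty$, the Riemann--Lebesgue lemma gives $c_1\hat V_l=c_2\hat V_{-l}=0$. As $V$ is real, $\hat V_{\pm l}=0$. So $V$ is constant, a contradiction.\qed

\begin{example}\label{ex:emb}
Let $V$ be bounded and even with $\inf V>0$, and let $k=0$. Odd functions have $\hat f_0=0$. On them the form $\sum_{n\neq0}\log(n^2-\lambda)|\hat f_n|^2+\int V|f|^2$ is positive definite for $\lambda=0$, and its value at $\sin x$ tends to $-\infty$ as $\lambda\uparrow1$. By Lemma~\ref{lem:ev}, $H(0)$ has an embedded eigenvalue in $(0,1)$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The second model: a grating of wires}\label{sec:grating}

Following \cite[Sec.~6]{EF}, we place a copy of the wire on each line $y=(2\pi j,0)$, $j\in\Z$. The charge is now a sequence $f=(f^j)\in\ell_2(\Z;\fD)$, and $G_\kappa f$ is the sum of the potentials of the $f^j$. The energy form is given by \eqref{eq:h} with $t_\kappa[f]$ replaced by
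\[ \sum_jt_\kappa[f^j]-\frac1{2\pi}\sum_{j\neq l}\bigl(K_0(2\pi|j-l|\sqrt{D^2+\kappa^2})f^j,f^l\bigr). \]

\begin{theorem}\label{thm:grating}
Let $\sigma$ be as in Theorem~\ref{thm:ac}. Then the energy form of the grating is bounded from below and closable, and its operator has purely absolutely continuous spectrum. The wave operators exist and have the same range. If $\sigma$ is bounded and non-constant, then the guided spectrum is bounded.
\end{theorem}

We do not determine the best bound on the guided spectrum in this model.

\begin{proof}
There is a second quasi-momentum $\theta\in Q$, and in the fibers $\log\zeta$ is replaced by
\[ \omega(\zeta):=\log\zeta-4\sum_{j\geq1}\cos(2\pi j\theta)K_0(2\pi j\sqrt\zeta), \]
cf.\ \cite[Sec.~7]{EF}. The decay of $K_0$ and the Poisson summation formula give
\begin{gather}
 |\omega(\zeta)-\log\zeta|\leq C_\epsilon e^{-2\pi\re\sqrt\zeta}\qquad\text{if }\re\sqrt\zeta\geq\epsilon,\label{eq:omega1}\\
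 \omega(\zeta)=\omega(1)-\sum_{m\in\Z}\Bigl(\frac1{\sqrt{\zeta+(m+\theta)^2}}-\frac1{\sqrt{1+(m+\theta)^2}}\Bigr).\label{eq:omega2}
\end{gather}
By \eqref{eq:omega2}, $\omega$ is holomorphic off $(-\infty,-\theta^2]$, and $\im\omega(\zeta)$ has the sign of $\im\zeta$. Moreover, $\omega$ continues across the cut except at the points $-(m+\theta)^2$. By \eqref{eq:omega1} the sequences $\omega((n+k)^2-z)$ are admissible, and for large $\kappa'$
\[ \omega((n+k)^2+\kappa'^2)\geq\log((n+k)^2+\kappa^2)\qquad\text{for all }n,k,\theta . \]
So the forms of the charges at energy $-\kappa'^2$ are uniformly equivalent to $q_0$, and the space $\cH$ is the same as before. Up to a constant factor, \eqref{eq:G} is replaced by
\[ \frac{\hat f_n}{\eta^2+(n+k)^2+(m+\theta)^2-z},\qquad(n,m,\eta)\in\Z^2\times\R . \]
This again defines a Hilbert--Schmidt operator which satisfies \eqref{eq:AG} and whose range meets $H^1$ only in $0$. These are the properties used in Subsection~\ref{sec:defH} and Section~\ref{sec:cont}. We obtain closability, the assertion on the wave operators, and the absence of singular continuous spectrum in the fibers. Lemma~\ref{lem:ev} holds with $\omega$ in place of $\log$ and with $J=\{n:(n+k)^2+\theta^2\leq\lambda\}$.

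For absolute continuity it suffices, by Fubini's theorem, to prove Proposition~\ref{prop:null} for fixed $\theta$. We may disregard $k=0$ and the curves $(n+k)^2+\theta^2=\lambda$. Near any other point $J$ is constant. The compression of $A(w)$ to $\{\phi_n:n\in J\}^\perp$ is analytic in $(k,\lambda)$, and it is not invertible at eigenvalues. We continue it along $k+i\tau$, $\tau\geq0$. This is possible because $(n+k+i\tau)^2-\lambda$ is not real for $\tau>0$. For large $\tau$ the square root of this number has real part at least $|n+k|/2$, for all $n$. By \eqref{eq:omega1}, for all $n\notin J$ and large $\tau$,
\[ \re w_n\geq\log\bigl((n+k)^2+\tau^2-|\lambda|\bigr)-Ce^{-\pi|n+k|}\geq\log\bigl((n+k)^2+\kappa^2\bigr). \]
The real part of the compression is then bounded from below by $q_k$, so the compression is invertible. The proof of Proposition~\ref{prop:null} now applies without change.

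Finally, let $\sigma$ be bounded and non-constant. The argument based on \eqref{eq:coeff} applies with $a,b=-k\mp\sqrt{\lambda-\theta^2}$, since $\omega(\zeta)\to\infty$ as $\zeta\to+\infty$, uniformly in $\theta$. Hence the eigenvalues of all fibers are uniformly bounded, and so is the guided spectrum.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
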